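\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\SG}{{\sf SG}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\conv}{{\mathrm{conv}}}
\newcommand{\pos}{{\mathrm{pos}}}
\newcommand{\sd}{{\mathrm{sd}}}
\newcommand{\Wp}{W^{\mathrm{pol}}}
\newcommand{\Wt}{W^{\mathrm{trig}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Polytopal spheres and stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner and de Longueville \cite{BdL} proved in 2003 that the neighborhood complex of the stable Kneser graph $\SG_{n,k}$ has the homotopy type of a $k$-sphere. They asked whether it always contains the boundary complex of a simplicial polytope as a deformation retract. This was known when $n \leq 2$ or $k \leq 2$, the case $k = 2$ being due to Braun and Zeckner \cite{BZ}. We answer the question affirmatively for all $n$ and $k$. The polytope uses every vertex of the graph, and the retraction is a simplicial collapse. After one barycentric subdivision, there is also a collapse onto a polytopal sphere which respects the dihedral symmetry of the graph. Finally, we collapse $\Hom(K_2, \SG_{n,k})$ onto the boundary of a centrally symmetric polytope and determine its full equivariant homotopy type, which was left open by Schultz \cite{Schultz}.
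\end{abstract}

\keywords{stable Kneser graph, neighborhood complex, polytope, collapsing}
\maketitle

\section{Introduction}
\label{Introduction}

Fix integers $n \geq 1$ and $k \geq 0$, set $m := 2n+k$, and place the elements of $[m] = \{1, \dots, m\}$ in order around a circle. A \term{stable set} is an $n$-element subset of $[m]$ in which no two elements are consecutive on the circle. The \term{stable Kneser graph} $\SG_{n,k}$ has the stable sets as its vertices, with an edge between any two which are disjoint. Schrijver \cite{Schrijver} introduced this graph and proved that it is vertex critical with chromatic number $k+2$.

The \term{neighborhood complex} $\N(G)$ of a graph $G$ is the simplicial complex whose faces are the sets of vertices with a common neighbor. Lov\'asz \cite{Lovasz} used its connectivity to prove Kneser's conjecture. Bj\"orner and de Longueville \cite{BdL} showed that $\N(\SG_{n,k})$ is homotopy equivalent to the sphere $S^k$, although its dimension is usually much larger than $k$. For $n = 2$ they found an actual sphere inside it. In that case the stable sets are the diagonals of an $m$-gon, and $\N(\SG_{2,k})$ deformation retracts onto the simplicial associahedron. Their paper ends by asking whether, for all $n$ and $k$, the complex $\N(\SG_{n,k})$ contains the boundary complex of a simplicial polytope as a deformation retract.

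When $n = 1$ or $k \leq 1$, the neighborhood complex is itself the boundary of a simplex or an odd polygon. Braun and Zeckner \cite{BZ} settled the case $k = 2$. They constructed a collapse onto a triangulated $2$-sphere and deduced polytopality from Steinitz's theorem, a step which is not available in higher dimensions. As far as we know, the question has remained open whenever $n \geq 3$ and $k \geq 3$.

We answer it in general. To a stable set $A$, attach the lattice point
\begin{equation}
\label{points}
v_A := \sum_{i \in A} (-1)^i \, (1, i, i^2, \dots, i^k) \in \RR^{k+1}.
\end{equation}

\begin{theorem}
\label{main}
For all $n \geq 1$ and $k \geq 0$, the complex $\N(\SG_{n,k})$ collapses onto a subcomplex which contains every vertex and is the boundary complex of a simplicial $(k+1)$-dimensional polytope $Q$. One may take for $Q$ the convex hull of any sufficiently small perturbation of the points $v_A$ into general position.
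\end{theorem}

For instance, when $(n,k) = (2,1)$ the points $v_{13}, v_{14}, v_{24}, v_{25}, v_{35}$ are $(-2,-4)$, $(0,3)$, $(2,6)$, $(0,-3)$, $(-2,-8)$. In this order they are the vertices of a convex pentagon, whose boundary is $\N(\SG_{2,1})$.

The proof of Theorem~\ref{main} has two parts. An exchange argument shows that stable sets on opposite faces of $Q$ are disjoint, which places the boundary of $Q$ inside the neighborhood complex. We then attach a convex program to each remaining face. Its value measures how far the face is from being a face of $Q$. Its solution supplies a cone vertex with which the face can be removed.

The dihedral group $D_{2m}$ of order $2m$ acts on $\SG_{n,k}$. Braun and Zeckner \cite{BZ} also asked about spheres which are invariant under this action. For $k = 2$ they found one after subdividing part of the neighborhood complex. Using the full barycentric subdivision, we obtain an invariant sphere for every $k$, together with an equivariant collapse.

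\begin{theorem}
\label{dihedral}
For all $n \geq 1$ and $k \geq 0$, there is a $(k+1)$-dimensional polytope $P$ whose vertices are indexed by the stable sets and on which $D_{2m}$ acts by isometries, such that the barycentric subdivision of $\N(\SG_{n,k})$ collapses $D_{2m}$-equivariantly onto the barycentric subdivision of the boundary of $P$.
\end{theorem}

The barycentric subdivision of the boundary of a polytope is the boundary complex of a simplicial polytope \cite{ES}, so this sphere is polytopal as well. Some subdivision is necessary in general.

\begin{proposition}
\label{no-invariant}
If $k \geq 2$ is even and $n > k^2/2$, then no $D_{2m}$-invariant subcomplex of $\N(\SG_{n,k})$ is homeomorphic to $S^k$.
\end{proposition}

Our last result concerns the complex $\Hom(K_2, \SG_{n,k})$. This is homotopy equivalent to the neighborhood complex \cite{BK} and carries an additional free action of the two-element group $C_2$. Schultz \cite{Schultz} constructed a $(C_2 \times D_{2m})$-map to it from the unit sphere of an explicit $(k+1)$-dimensional representation, which we call $\Wt$. He proved that this map is an equivariant homotopy equivalence for each of the two factors, and left the case of their product open (see the discussion after \cite[Theorem 5.1]{Schultz}).

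\begin{theorem}
\label{hom}
Let $n \geq 1$ and $k \geq 0$.
\begin{enumerate}
\item For a generic polytope $Q$ as in Theorem~\ref{main}, the complex $\Hom(K_2, \SG_{n,k})$ collapses onto a $C_2$-invariant subcomplex isomorphic to the boundary of the centrally symmetric polytope $Q + (-Q)$.
\item The complex $\Hom(K_2, \SG_{n,k})$ is $(C_2 \times D_{2m})$-homotopy equivalent to the unit sphere of $\Wt$.
\end{enumerate}
\end{theorem}

Several of our tools come from earlier work. The summands in \eqref{points} form the vector configuration behind the proofs of B\'ar\'any \cite{Barany} and Schrijver \cite{Schrijver}, which goes back to Gale \cite{Gale}. Schultz \cite{Schultz} gave its dihedrally symmetric version, used it to express $\N(\SG_{n,k})$ as the nerve of a convex cover of $S^k$, and used normalized sums of these vectors to map $\SG_{n,k}$ to Borsuk graphs. The collapsing of nerves of convex sets began with Wegner \cite{Wegner}; see also \cite{AL, JN}. Ordering faces by the value of a convex program is the method by which Bauer and Edelsbrunner \cite{BE} collapse \v{C}ech complexes onto Delaunay complexes.

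\textbf{Section~\ref{Background}} contains the two general lemmas behind all of our collapses. \textbf{Section~\ref{Alternating}} recalls how stable sets are related to vectors with many sign changes. We construct the polytopes in \textbf{Section~\ref{Polytopes}} and prove Theorem~\ref{main} in \textbf{Section~\ref{Collapsing}}. \textbf{Section~\ref{Symmetry}} proves Theorem~\ref{dihedral} and Proposition~\ref{no-invariant}, and \textbf{Section~\ref{HomSection}} proves Theorem~\ref{hom}. Some open problems are collected in \textbf{Section~\ref{Open}}.

\section{Background on complexes and collapses}
\label{Background}

We write $V$ for the collection of stable sets and abbreviate $\N := \N(\SG_{n,k})$. A family $F \subseteq V$ is a face of $\N$ exactly when some stable set is disjoint from the union $\bigcup F$ of its members. The \term{barycentric subdivision} $\sd(\Delta)$ of a simplicial or polytopal complex $\Delta$ is the simplicial complex of chains of nonempty faces of $\Delta$.

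The complex $\HH := \Hom(K_2, \SG_{n,k})$ has a face for each pair $(F,G)$ of nonempty subsets of $V$ such that $\bigcup F$ and $\bigcup G$ are disjoint. This face is the product of the simplices on $F$ and on $G$. A point of $\HH$ is therefore a pair $(\lambda, \mu)$ of probability vectors on $V$ whose supports form a face. The group $C_2$ acts by exchanging $\lambda$ and $\mu$. Identifying $(F,G)$ with the set $(F \times \{1\}) \cup (G \times \{2\})$, we may regard the faces of $\HH$ as finite sets ordered by inclusion. In this section, a \term{complex} is a finite simplicial complex or a subcomplex of $\HH$.

A pair $(\sigma, \tau)$ of nonempty faces of a complex is \term{free} if $\tau$ is the only face which strictly contains $\sigma$. A complex $\Delta$ \term{collapses onto} a subcomplex $\Delta'$ if $\Delta'$ can be reached by successively removing free pairs. In this case $\Delta'$ is a strong deformation retract of $\Delta$. When a group acts on $\Delta$, a collapse is \term{equivariant} if it proceeds in steps, each of which removes an orbit of mutually disjoint free pairs.

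The next lemma packages a sequence of cone vertex collapses. For a single cone vertex and the faces containing a given face, it is \cite[Lemma 4]{Rhoades}, where such collapses are performed in a fixed order to reduce one rational associahedron to another. The general form is an instance of the patching of matchings in discrete Morse theory \cite[Chapter 11]{Kozlov}. We write $\triangle$ for symmetric difference.

\begin{lemma}
\label{cone}
Let $\Delta'$ be a nonempty subcomplex of a complex $\Delta$. Suppose that each face $\sigma \in \Delta - \Delta'$ is assigned a \term{rank} $r(\sigma)$ in a totally ordered set and a \term{cone vertex} $c(\sigma)$ in the ground set, so that the following hold.
\begin{enumerate}
\item[(a)] If $\sigma \subseteq \tau$ are in $\Delta - \Delta'$, then $r(\sigma) \leq r(\tau)$, and equality implies $c(\sigma) = c(\tau)$.
\item[(b)] The set $\sigma \triangle \{c(\sigma)\}$ belongs to $\Delta - \Delta'$ and has the same rank as $\sigma$.
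\end{enumerate}
Then $\Delta$ collapses onto $\Delta'$. If a group of permutations of the ground set preserves $\Delta$, $\Delta'$, and $r$ and commutes with $c$, the collapse can be chosen to be equivariant.
\end{lemma}

\begin{proof}
By (a) and (b), the faces $\sigma$ and $\sigma \triangle \{c(\sigma)\}$ have the same cone vertex. Hence $\Delta - \Delta'$ is partitioned into pairs $(\sigma, \sigma \cup \{c\})$ with $c = c(\sigma) \notin \sigma$. Choose a pair for which $(r(\sigma), |\sigma|)$ is lexicographically largest.

Let $\tau \in \Delta$ contain $\sigma$. Then $\tau \notin \Delta'$, so (a) and maximality give $r(\tau) = r(\sigma)$ and $c(\tau) = c$. The smaller member of the pair containing $\tau$ is $\tau - \{c\}$. It contains $\sigma$, so by maximality it equals $\sigma$. Thus the chosen pair is free. The hypotheses still hold after its removal, and we finish by induction. A group as in the statement permutes the maximal pairs, so we may remove a whole orbit at each step.
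\end{proof}

Our ranks will be tuples of real numbers, always compared lexicographically. They arise as follows.

\begin{lemma}
\label{optimum}
Let $f$ be a convex function on a Euclidean space, and let $R$ be a nonempty closed convex set on which $f$ attains a minimum. There is a unique point of $R$ which minimizes $\nu(w) := (f(w), \|w\|)$. It is also the only local minimizer of $\nu$ on $R$.
\end{lemma}

\begin{proof}
The minimizers of $f$ on $R$ form a nonempty closed set, and a point $u$ of least norm in this set minimizes $\nu$. Let $w \in R$ be different from $u$, and let $z$ lie in the open segment between $u$ and $w$. By convexity, $f(z) \leq f(w)$. If equality holds, then $f(u) = f(w)$, so that $\|u\| \leq \|w\|$ and hence $\|z\| < \|w\|$. In either case $\nu(z) < \nu(w)$. Since $z$ can be arbitrarily close to $w$, the point $w$ is not a local minimizer.
\end{proof}

We call this point the \term{optimum} of $f$ on $R$.

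\section{Alternating subspaces}
\label{Alternating}

The results in this section are essentially known (see \cite{Schrijver} and \cite[Sections 3--5]{Schultz}). We prove them in the form that we need. Give $\RR^m$ its standard inner product. For $w \in \RR^m$, let $\pos(w) := \{i \,:\, w_i > 0\}$.

\begin{defn}
A linear subspace $W \subseteq \RR^m$ is \term{alternating} if $\dim(W) = k+1$ and every nonzero $w \in W$ has nonzero entries $w_{i_1}, \dots, w_{i_{2n}}$, with $i_1 < \dots < i_{2n}$, which alternate in sign.
\end{defn}

We will use two such subspaces:
\begin{align*}
\Wp &:= \{ ((-1)^i f(i))_{i \in [m]} \,:\, \text{$f$ is a real polynomial of degree at most $k$} \}, \\
\Wt &:= \{ (T(2 \pi i/m))_{i \in [m]} \,:\, \text{$T$ is a real trigonometric polynomial of degree at most $n-1$} \}^{\perp}.
\end{align*}
The group $D_{2m}$ acts orthogonally on $\RR^m$ by permuting coordinates, and this action preserves $\Wt$. We let $C_2$ act by $w \mapsto -w$. Up to isomorphism, $\Wt$ is the representation denoted $W_{n,k}$ in \cite{Schultz}.

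\begin{lemma}
\label{two-spaces}
Both $\Wp$ and $\Wt$ are alternating.
\end{lemma}

\begin{proof}
Since $m > k$, the space $\Wp$ has dimension $k+1$. Suppose that the vector $w$ given by a nonzero polynomial $f$ has no alternating subsequence of length $2n$. Then $[m]$ can be partitioned into at most $2n-1$ intervals, on each of which $w$ is nonnegative or nonpositive.

Let $\{a, \dots, a+d\}$ be one of these intervals. We claim that $f$ has at least $d$ zeros in the real interval $[a,a+d]$, counted with multiplicity. Otherwise $f = f_1 f_2$, where $\deg(f_1) < d$ and $f_2$ has no zero in $[a,a+d]$. The terms of the vanishing finite difference $\sum_{j=0}^d (-1)^j \binom{d}{j} f_1(a+j)$ are all nonnegative or all nonpositive. Hence $f_1$ has $d+1$ zeros, which is impossible. Summing over the intervals, we find that $f$ has at least $m - (2n-1) = k+1$ zeros. This contradicts $\deg(f) \leq k$.

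A nonzero trigonometric polynomial of degree at most $n-1$ has at most $2n-2$ zeros on the circle. Therefore $\dim(\Wt) = m - (2n-1) = k+1$. Let $w \in \Wt$ be nonzero, and suppose that its nonzero entries change sign $2s$ times around the circle. Place the entry $w_i$ at the angle $2\pi i/m$. At the $j$th sign change, choose an angle $\theta_j$ strictly between the two entries involved. Then
\begin{equation*}
T(\theta) := \prod_{j=1}^{2s} \sin \frac{\theta - \theta_j}{2}
\end{equation*}
is a trigonometric polynomial of degree $s$. The numbers $w_i T(2\pi i/m)$ with $w_i \neq 0$ are nonzero and have a common sign, so their sum is nonzero. This forces $s \geq n$, which gives the required subsequence.
\end{proof}

From now on, $W$ denotes an alternating subspace. The \term{runs} of a proper subset of $[m]$ are its maximal blocks of cyclically consecutive elements. Elements in different runs are never consecutive.

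\begin{lemma}
\label{signs}
The following statements hold.
\begin{enumerate}
\item If $w \in W$ is nonzero, then $\pos(w)$ has at least $n$ runs. In particular, it contains a stable set.
\item For every $A \in V$, there is a vector $t_A \in W$ which is positive on $A$ and negative on $[m] - A$.
\item If $F \subseteq V$ and some nonzero $w \in W$ is nonnegative on $\bigcup F$, then $F \in \N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$ positive entries of an alternating subsequence of length $2n$ are separated from one another on the circle by its negative entries. This proves (1).

For (2), note that $[m] - A$ has exactly $n$ runs. Let $B$ consist of one element from each run. Since $\dim(W) = k+1$, some nonzero vector in $W$ vanishes on the $k$ coordinates outside $A \cup B$. Its remaining $2n$ entries must alternate in sign. The elements of $A$ and $B$ also alternate, so after changing sign if necessary, this vector is positive on $A$ and negative on $B$. Let $t_A$ be the sum of these vectors over all choices of $B$.

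For (3), apply (1) to $-w$. This gives a stable set disjoint from $\bigcup F$.
\end{proof}

We fix a choice of the vectors $t_A$. When $W = \Wt$, we replace $t_A$ by $\sum_{g \in D_{2m}} g^{-1} t_{gA}$. This keeps its sign pattern and ensures that $t_{gA} = g \, t_A$ for all $g \in D_{2m}$.

\section{Polytopes of stable sets}
\label{Polytopes}

Think of $w \in W$ as assigning the \term{weight} $\sum_{i \in A} w_i$ to a subset $A \subseteq [m]$. By Lemma~\ref{signs}, some stable set has only positive entries. Our construction rests on the fact that the heaviest stable sets always have this property.

\begin{lemma}
\label{heaviest}
Let $w \in W$ be nonzero. Every stable set of maximum weight is contained in $\pos(w)$.
\end{lemma}

\begin{proof}
Let $A$ be a stable set such that $A^+ := A \cap \pos(w)$ has $s < n$ elements. The set $A^+$ meets at most $s$ runs of $\pos(w)$, so by Lemma~\ref{signs} it misses at least $n-s$ of them. Add to $A^+$ one element from each of $n-s$ missed runs. No added element shares a run with another element of the new set, and $A^+$ has no consecutive elements. Hence the new set is stable. It arises from $A$ by replacing nonpositive entries with positive ones, so it is strictly heavier than $A$.
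\end{proof}

Let $q = (q_A)_{A \in V}$ be a family of points in $W$. For $w \in W$, define
\begin{equation}
h(w) := \max_{A \in V} \ip{q_A}{w}, \qquad M(w) := \{ A \in V \,:\, \ip{q_A}{w} = h(w) \}.
\end{equation}
The function $h$ is the support function of $\conv(q)$. It is convex and positively homogeneous.

\begin{defn}
The family $q$ is \term{admissible} if
\begin{enumerate}
\item[(A1)] for every nonzero $w \in W$, we have $h(w) > 0$ and $A \subseteq \pos(w)$ for all $A \in M(w)$, and
\item[(A2)] $\ip{q_A}{t_B} < 0$ whenever $A$ and $B$ are disjoint stable sets.
\end{enumerate}
\end{defn}

Let $\mathbf{1}_A \in \RR^m$ be the indicator vector of $A$, and let $p_A$ be its orthogonal projection to $W$. For $w \in W$, the weight of $A$ is $\ip{p_A}{w}$.

\begin{lemma}
\label{open}
The family $p = (p_A)_{A \in V}$ is admissible, and so is every family sufficiently close to it.
\end{lemma}

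\begin{proof}
For $p$, condition (A1) follows from Lemma~\ref{heaviest}. Condition (A2) holds because $t_B$ is negative outside $B$.

Condition (A2) consists of finitely many strict inequalities, so it persists near $p$. The same is true of the positivity of $h$ on the unit sphere of $W$, by compactness. Suppose that the remaining part of (A1) fails along a sequence of families converging to $p$. Each failure is witnessed by a unit vector $w$, a set $A \in M(w)$, and an index $i \in A$ with $w_i \leq 0$. Pass to a subsequence along which $A$ and $i$ are constant and $w$ converges. For the limiting unit vector, the set $A$ has maximum weight and the $i$th entry is nonpositive. This contradicts Lemma~\ref{heaviest}.
\end{proof}

Given an admissible family $q$, define a simplicial complex
\begin{equation}
X(q) := \{ F \subseteq V \,:\, \text{$F \subseteq M(w)$ for some nonzero $w \in W$} \}.
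\end{equation}

\begin{proposition}
\label{polytope}
Let $q$ be admissible. The polytope $\conv(q)$ has dimension $k+1$, and the points $q_A$ are distinct vertices of it. For every nonzero $w \in W$, each member of $M(w)$ is disjoint from each member of $M(-w)$. In particular, $X(q)$ is a subcomplex of $\N$ which contains every vertex.
\end{proposition}

\begin{proof}
Since $h(w) > 0$ for $w \neq 0$, the origin is an interior point of $\conv(q)$ in $W$. Since $\pos(t_A) = A$, condition (A1) gives $M(t_A) = \{A\}$. Thus the $q_A$ are distinct vertices. Finally, the members of $M(w)$ lie in $\pos(w)$ and the members of $M(-w)$ lie in $\pos(-w)$.
\end{proof}

The sets $M(w)$ with $w \neq 0$ are the vertex sets of the nonempty proper faces of $\conv(q)$. When this polytope is simplicial, $X(q)$ is therefore its boundary complex.

\begin{example}
\label{hexagon}
Let $(n,k) = (2,2)$, $W = \Wt$, and $q = p$. The stable sets are the nine diagonals of a hexagon. We have
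\begin{align*}
M(1,-1,1,-1,1,-1) &= \{13, 15, 35\}, \\
M(7,-5,1,1,1,-5) &= \{13, 14, 15\}, \\
M(-2,1,1,-2,1,1) &= \{25, 26, 35, 36\}.
\end{align*}
The rotations of these sets give the facets of $\conv(p)$, which are eight triangles and three parallelograms. Cut the displayed parallelogram along the segment joining $26$ and $35$, and cut its rotations in the same way. The resulting $14$ triangles are the triangulations of the hexagon, so they form the simplicial associahedron.
\end{example}

\section{Collapsing}
\label{Collapsing}

Fix an admissible family $q$ and write $X := X(q)$. For a nonempty face $F \in \N$, consider the polyhedron
\begin{equation}
R_F := \{ w \in W \,:\, \text{$\ip{q_A}{w} \geq 1$ and $w_i \geq 0$ for all $A \in F$ and all $i \in A$} \}.
\end{equation}
It does not contain the origin. It is nonempty: if $B$ is a common neighbor of $F$, then by (A2) it contains a large positive multiple of $-t_B$. By (A1), we have $h(w) \to \infty$ as $\|w\| \to \infty$, so $h$ attains a minimum on $R_F$.

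\begin{defn}
For a nonempty face $F \in \N$, let $w_F$ be the optimum of $h$ on $R_F$, and let $r(F) := (h(w_F), \|w_F\|)$.
\end{defn}

The rank $r$ detects the subcomplex $X$ and is monotone under inclusion.

\begin{lemma}
\label{monotone}
Let $F \subseteq F'$ be nonempty faces of $\N$.
\begin{enumerate}
\item We have $h(w_F) \geq 1$, with equality if and only if $F \in X$.
\item We have $r(F) \leq r(F')$, and equality implies $w_F = w_{F'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A \in F$ we have $h(w_F) \geq \ip{q_A}{w_F} \geq 1$. If $h(w_F) = 1$, it follows that $F \subseteq M(w_F)$, so $F \in X$. Conversely, suppose that $F \subseteq M(w)$ with $w \neq 0$. By (A1), the vector $w/h(w)$ lies in $R_F$, and $h$ takes the value $1$ there. This proves (1). Statement (2) follows from the containment $R_{F'} \subseteq R_F$ and the uniqueness of the optimum on $R_F$.
\end{proof}

For a face $F$ outside $X$, any member of $M(w_F)$ can serve as a cone vertex.

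\begin{lemma}
\label{toggle}
Let $F \in \N - X$. If $F'$ is obtained from $F$ by adding or removing members of $M(w_F)$, then $F' \in \N - X$ and $w_{F'} = w_F$.
\end{lemma}

\begin{proof}
Write $w := w_F$. By induction, it is enough to treat $F' = F \triangle \{C\}$ with $C \in M(w)$. Since $F \notin X$, some member of $F$ lies outside $M(w)$. Hence $F'$ is nonempty.

By Lemma~\ref{monotone} and (A1), we have
\begin{equation}
\label{slack}
\ip{q_C}{w} = h(w) > 1 \qquad \text{and} \qquad w_i > 0 \text{ for all $i \in C$.}
\end{equation}
In particular $w$ is nonnegative on $\bigcup F'$, so $F' \in \N$ by Lemma~\ref{signs}.

The definitions of $R_F$ and $R_{F'}$ differ only in the inequalities attached to $C$. By \eqref{slack}, all of these are strict at $w$. The two polyhedra therefore coincide in a neighborhood of $w$, and $w$ is a local minimizer of $(h, \|\cdot\|)$ on $R_{F'}$. Lemma~\ref{optimum} gives $w_{F'} = w$. Since $h(w) > 1$, Lemma~\ref{monotone} shows that $F' \notin X$.
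\end{proof}

Fix a total order on $V$. For nonzero $w \in W$, let $C(w)$ denote the first member of $M(w)$.

\begin{proof} (of Theorem~\ref{main})
Assign to each face $F \in \N - X$ the rank $r(F)$ and the cone vertex $C(w_F)$. Condition (a) of Lemma~\ref{cone} follows from Lemma~\ref{monotone}, and condition (b) follows from Lemma~\ref{toggle}. Thus $\N$ collapses onto $X(q)$ for every admissible family $q$.

Now take $W = \Wp$. The linear map $\RR^m \to \RR^{k+1}$ given by
\begin{equation*}
y \mapsto \sum_{i=1}^m (-1)^i y_i \, (1, i, \dots, i^k)
\end{equation*}
has kernel $W^{\perp}$. It restricts to an isomorphism $W \to \RR^{k+1}$ which sends $p_A$ to $v_A$. By Lemma~\ref{open}, every sufficiently small perturbation of the points $v_A$ corresponds to an admissible family $q$. If no $k+2$ of the perturbed points lie on an affine hyperplane, then $Q := \conv(q)$ is simplicial and $X(q)$ is its boundary complex. Proposition~\ref{polytope} gives the remaining assertions.
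\end{proof}

\begin{example}
We continue Example~\ref{hexagon}. The edge $F = \{14, 35\}$ has the common neighbor $26$, but it lies in no facet of $\conv(p)$. By uniqueness, $w_F$ is invariant under the reflection which fixes $1$ and $4$. The vectors in $\Wt$ with this symmetry are
\begin{equation*}
w = (4x+3y, \, -3x-2y, \, x, \, y, \, x, \, -3x-2y).
\end{equation*}
Membership in $R_F$ forces $x \geq \frac{1}{2}$ and $y \geq 0$, and then $h(w) \geq w_1 + w_3 = 5x + 3y \geq \frac{5}{2}$. We find that
\begin{equation*}
w_F = \left(2, -\tfrac{3}{2}, \tfrac{1}{2}, 0, \tfrac{1}{2}, -\tfrac{3}{2}\right) \qquad \text{and} \qquad M(w_F) = \{13, 15\}.
\end{equation*}
Either $13$ or $15$ pairs off the four faces of $\N$ which contain $F$. This collapses the tetrahedron $\{13, 14, 15, 35\}$ onto the two triangles displayed in Example~\ref{hexagon}.
\end{example}

\section{Dihedral symmetry}
\label{Symmetry}

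In this section we take $W = \Wt$ and $q = p$, and we set $P := \conv(p)$ and $X := X(p)$. For $g \in D_{2m}$ we have $p_{gA} = g \, p_A$, so $D_{2m}$ acts on $P$ by isometries. It follows that $M(gw) = g M(w)$, and the uniqueness of optima gives $w_{gF} = g \, w_F$. The only step of the previous collapse which breaks this symmetry is the choice of one member of $M(w_F)$. In the barycentric subdivision, the whole set $M(w_F)$ can be added at once.

\begin{proof} (of Theorem~\ref{dihedral})
We first collapse $\sd(\N)$ onto $\sd(X)$. A chain $\sigma$ lies outside $\sd(X)$ exactly when its largest member $F$ lies outside $X$. For such a chain, put $w := w_F$ and $M := M(w)$. Let $G$ be the largest member of $\sigma$ which does not contain $M$, with $G := \emptyset$ if there is none. Assign to $\sigma$ the rank $(h(w), \|w\|, |G|)$ and the cone vertex $G \cup M$. The latter is a vertex of $\sd(\N)$, since it is a nonempty subset of the face $F \cup M$ provided by Lemma~\ref{toggle}.

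To check (a), enlarge $\sigma$. By Lemma~\ref{monotone}, either $(h(w), \|w\|)$ strictly increases or $w$ is unchanged. In the second case $M$ is unchanged and $G$ can only grow. If $|G|$ is also unchanged, then so is $G \cup M$.

To check (b), note that each member of $\sigma$ is either contained in $G$ or contains $G \cup M$. Hence $\sigma' := \sigma \triangle \{G \cup M\}$ is a chain. Its largest member is still $F$, except in two cases.

{\bf Case 1:} {\it $F = G$.} The largest member of $\sigma'$ is $F \cup M$.

{\bf Case 2:} {\it $F = G \cup M$.} Here $G \neq \emptyset$, since $M \in X$ and $F \notin X$. The largest member of $\sigma'$ is $G$, which is obtained from $F$ by removing members of $M$.

In both cases, Lemma~\ref{toggle} shows that the new largest member lies outside $X$ and has optimum $w$. Thus $\sigma'$ always lies outside $\sd(X)$ and has the same $w$ and $M$ as $\sigma$. It also has the same $G$, because $G \cup M$ contains $M$. This proves (b). The ranks are invariant and the cone vertices commute with $D_{2m}$, so Lemma~\ref{cone} gives an equivariant collapse onto $\sd(X)$.

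We next collapse $\sd(X)$ onto $\sd(\partial P)$. For a nonempty $G \in X$, let $\overline{G} \in X$ be the vertex set of the smallest face of $P$ which contains the points $p_A$ for $A \in G$. Call $G$ \term{closed} if $G = \overline{G}$. The chains of closed sets form the complex $\sd(\partial P)$.

Given any other chain $\sigma \in \sd(X)$, let $G$ be its largest member which is not closed. Assign to $\sigma$ the rank $|G|$ and the cone vertex $\overline{G}$. Enlarging $\sigma$ can only enlarge $G$, which gives (a). The members of $\sigma$ above $G$ are closed, so they contain $\overline{G}$. Hence $\sigma \triangle \{\overline{G}\}$ is a chain, and its largest nonclosed member is again $G$. This gives (b). These assignments also respect $D_{2m}$, and a second application of Lemma~\ref{cone} completes the proof.
\end{proof}

\begin{proof} (of Proposition~\ref{no-invariant})
Suppose that $\Sigma \subseteq \N$ is an invariant subcomplex homeomorphic to $S^k$. Let $\rho$ be the rotation $i \mapsto i+1$. Being the square of a homeomorphism, $\rho^2$ has degree $1$ on $\Sigma$. Since $k$ is even, its Lefschetz number is $2$, so it has a fixed point. The face $F \in \Sigma$ with this point in its relative interior is invariant under $\rho^2$, and $1 \leq |F| \leq k+1$.

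The group generated by $\rho^2$ has order $n + k/2$ and acts freely on $[m]$. The order of the stabilizer of a stable set therefore divides both $n$ and $n + k/2$, so it is at most $k/2$. Every orbit on $V$ thus has at least $2n/k + 1 > k+1$ elements. This is a contradiction, since $F$ is a union of orbits.
\end{proof}

\section{Hom complexes}
\label{HomSection}

Let $q$ be an admissible family whose coordinates, in some basis of $W$, are algebraically independent over $\mathbb{Q}$. This is the meaning of ``generic'' in Theorem~\ref{hom}. Such families exist arbitrarily close to $p$ by Lemma~\ref{open}. Put $Q := \conv(q)$ and $X := X(q)$. By Proposition~\ref{polytope}, the set
\begin{equation}
Y := \{ (F,G) \,:\, \text{$\emptyset \neq F \subseteq M(w)$ and $\emptyset \neq G \subseteq M(-w)$ for some nonzero $w \in W$} \}
\end{equation}
is a $C_2$-invariant subcomplex of $\HH$.

\begin{lemma}
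\label{difference}
The complex $Y$ is isomorphic to the boundary complex of $Q + (-Q)$, with $C_2$ acting by negation.
\end{lemma}

\begin{proof}
For $F \subseteq V$, write $Q_F := \conv\{q_A \,:\, A \in F\}$. The face of $Q + (-Q)$ in a nonzero direction $w$ is $Q_{M(w)} + (-Q_{M(-w)})$. Choose $A_0 \in M(w)$ and $B_0 \in M(-w)$, and consider the vectors
\begin{equation*}
q_A - q_{A_0} \quad (A \in M(w) - \{A_0\}), \qquad q_B - q_{B_0} \quad (B \in M(-w) - \{B_0\}).
\end{equation*}
Since $M(w) \cap M(-w) = \emptyset$, their coordinates are algebraically independent. Any $k+1$ or fewer of them are therefore linearly independent. They are all orthogonal to $w$, so there are at most $k$ of them. Thus the face in direction $w$ is a product of two simplices, and its nonempty faces are the sets $Q_F + (-Q_G)$ for nonempty $F \subseteq M(w)$ and $G \subseteq M(-w)$.

A vertex of a Minkowski sum decomposes uniquely as a sum of points of the summands. Hence the vertex set of $Q_F + (-Q_G)$ determines $F \times G$. It follows that $(F,G) \mapsto Q_F + (-Q_G)$ is an isomorphism of face posets. Exchanging $F$ and $G$ corresponds to negation.
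\end{proof}

\begin{proof} (of Theorem~\ref{hom}(1))
By Lemma~\ref{difference}, it is enough to collapse $\HH$ onto $Y$. We pass through the intermediate subcomplex $\HH' := \{ (F,G) \in \HH \,:\, F \in X \}$.

Let $(F,G) \in \HH - \HH'$. Put $w := w_F$, $C^+ := C(w)$, and $C^- := C(-w)$. The vector $w$ is negative on $C^-$ and nonnegative on every member of $F \cup \{C^+\}$, so $C^-$ is disjoint from all of these members. We assign ranks and cone vertices as follows.
\begin{itemize}
\item If $G = \{C^-\}$, the rank is $(h(w), \|w\|, 0)$ and the cone vertex is $C^+$, in the first factor.
\item If $G \neq \{C^-\}$, the rank is $(h(w), \|w\|, 1)$ and the cone vertex is $C^-$, in the second factor.
\end{itemize}
Condition (a) follows from Lemma~\ref{monotone}, because for fixed $w$ the last entry of the rank cannot decrease as $G$ grows. In the first case, condition (b) follows from Lemma~\ref{toggle}. In the second case it holds because $G \triangle \{C^-\}$ is neither empty nor equal to $\{C^-\}$. By Lemma~\ref{cone}, the complex $\HH$ collapses onto $\HH'$.

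For $(F,G) \in \HH'$, define
\begin{equation*}
K_F := \{ w \in W \,:\, \text{$h(w) \leq 1$ and $\ip{q_A}{w} = 1$ for all $A \in F$} \}, \qquad
\delta_G(w) := h(-w) + \max_{B \in G} \ip{q_B}{w}.
\end{equation*}
The set $K_F$ consists of the vectors with $h(w) = 1$ and $F \subseteq M(w)$. It is compact and convex, and it is nonempty because $F \in X$. The function $\delta_G$ is convex and nonnegative, and it vanishes at $w$ exactly when $G \subseteq M(-w)$. Let $u$ be the optimum of $\delta_G$ on $K_F$. Then $(F,G) \in Y$ if and only if $\delta_G(u) = 0$.

To a face $(F,G) \in \HH' - Y$, assign the rank $(\delta_G(u), \|u\|)$ and the cone vertex $C := C(-u)$ in the second factor. If $(F',G') \in \HH'$ contains $(F,G)$ and has optimum $u'$, then $K_{F'} \subseteq K_F$ and $\delta_G \leq \delta_{G'}$. Therefore
\begin{equation*}
(\delta_G(u), \|u\|) \leq (\delta_G(u'), \|u'\|) \leq (\delta_{G'}(u'), \|u'\|),
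\end{equation*}
and equality throughout forces $u = u'$. This proves (a).

For (b), the containment $F \subseteq M(u)$ shows that $C$ is disjoint from $\bigcup F$. Since $G \nsubseteq M(-u)$, some $B \in G$ satisfies $\ip{q_B}{u} > \ip{q_C}{u}$. Hence $G' := G \triangle \{C\}$ is nonempty, the pair $(F, G')$ lies in $\HH'$, and $\delta_{G'}$ agrees with $\delta_G$ near $u$. By Lemma~\ref{optimum}, the optimum of $\delta_{G'}$ on $K_F$ is again $u$, with the same positive value. This proves (b), so $\HH'$ collapses onto $Y$.
\end{proof}

For the second part of Theorem~\ref{hom} we give explicit homotopy inverses. The map $\beta$ below is a continuous version of the poset map in \cite[Section 3]{Schultz}.

\begin{proof} (of Theorem~\ref{hom}(2))
Let $W = \Wt$. The unit sphere is an equivariant deformation retract of $W - \{0\}$, so we may work with the latter. Let $\Omega$ be the set of $x \in \RR^m$ such that both $\pos(x)$ and $\pos(-x)$ contain a stable set. By Lemma~\ref{signs}, we have $W \cap \Omega = W - \{0\}$.

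For $x \in \Omega$, let $\pi(x)$ be the probability vector on $V$ whose entry at $A$ is proportional to $\max(0, \min_{i \in A} x_i)$. Its support consists of the stable sets contained in $\pos(x)$. Define continuous maps $\beta: \Omega \to \HH$, $\alpha: \HH \to \Omega$, and $\gamma: \HH \to W$ by
\begin{equation*}
\beta(x) := (\pi(x), \pi(-x)), \qquad
\alpha(\lambda, \mu) := \sum_{A \in V} (\lambda_A - \mu_A) \mathbf{1}_A, \qquad
\gamma(\lambda, \mu) := \sum_{A \in V} (\lambda_A - \mu_A) t_A.
\end{equation*}
All three commute with $C_2 \times D_{2m}$. For $\gamma$, this uses our equivariant choice of the vectors $t_A$.

Let $(\lambda, \mu) \in \HH$, and let $S$ and $T$ be the unions of the sets in the supports of $\lambda$ and $\mu$, respectively. These are disjoint and nonempty. We claim that if $x \in \RR^m$ is positive on $S$ and negative on $T$, then the segment from $x$ to $\gamma(\lambda, \mu)$ lies in $\Omega$.

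Indeed, the vector $\sum_A \lambda_A t_A \in W$ is negative outside $S$, so it is nonzero. By Lemma~\ref{signs} it is positive on some stable set $B$, and necessarily $B \subseteq S$. The vector $\sum_A \mu_A t_A$ is negative on $S$. Hence $\gamma(\lambda, \mu)$ is positive on $B$, as is $x$, and therefore so is every point of the segment. In the same way, there is a stable set on which every point of the segment is negative. This proves the claim.

Apply the claim with $x = \alpha(\lambda, \mu)$. It shows that $\gamma$ takes values in $W - \{0\}$, and that $\gamma$ is linearly homotopic to $\alpha$ in $\Omega$. Thus $\beta \gamma \simeq \beta \alpha$. The two supports of $\beta \alpha(\lambda, \mu)$ contain those of $(\lambda, \mu)$, so these points lie in a common face of $\HH$. Hence $\beta \alpha$ is linearly homotopic to the identity.

Finally, apply the claim with $x \in W - \{0\}$ and $(\lambda, \mu) = \beta(x)$. The segment from $x$ to $\gamma \beta(x)$ lies in $W \cap \Omega = W - \{0\}$, so $\gamma \beta$ is linearly homotopic to the identity of $W - \{0\}$. Linear homotopies between equivariant maps are equivariant, and the theorem follows.
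\end{proof}

\section{Closing remarks}
\label{Open}

The polytopes in this paper have explicit vertices, but we have not determined their face lattices. There is considerable freedom in the choice of an alternating subspace and an admissible family. It would be interesting to find a choice with a simple combinatorial rule for its faces. In particular, we do not know whether some admissible family with $n = 2$ produces the simplicial associahedron for every $k$.

For $n \geq 2$, the stable sets are the missing faces of the cyclic polytope of dimension $2n-2$ with $m$ vertices. This is the viewpoint of Frick \cite{Frick}, who studied the Kneser graphs of missing faces of more general spheres. Given a simplicial $d$-polytope with $m \geq d+2$ vertices, one can ask whether the neighborhood complex of this graph collapses onto the boundary of an $(m-d-1)$-polytope. The space of affine dependencies is the natural replacement for $W$. What is missing is an analog of Lemma~\ref{heaviest}.

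Daneshpajouh and Oszt\'enyi \cite{DO} proved that the neighborhood complexes of a larger family of graphs, defined by other stability conditions, are homotopy equivalent to spheres. The question of Bj\"orner and de Longueville can be asked for these graphs as well.

\end{document}
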